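\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sb}{S_{\rm bh}}
\newcommand{\Sr}{S_{\rm ring}}
\newcommand{\cC}{{\cal C}}
\newcommand{\head}[1]{\vglue 0.6cm{\bf\noindent #1}\vglue 0.4cm}
\newcommand{\stat}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}
\newcommand{\step}[1]{\medskip\noindent{\it #1.}}
\newcommand{\done}{\hfill$\Box$\medskip}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf BLACK HOLES AND BLACK RINGS IN THE D1-D5 INDEX}
\vglue 0.8cm
{\small ABSTRACT}
\end{center}
{\rightskip=3pc\leftskip=3pc\small\noindent
The D-brane count of five-dimensional black hole microstates gives
$S=\pi\sqrt{4Nn-J^2}$, where $N\simeq N_1N_5$, $n$ is the momentum and $J/2$
the spin. For the K3 compactification, I determine how far this formula
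extends outside the Cardy regime and what replaces it. I prove a corrected
formula, uniform in the charges and accurate to $O(1)$ in the entropy. I then
prove that, for $n\ge N^{1/3}$, it gives way to a second, ring-like phase
strictly before the classical bound on the spin is reached. The entropy of this
phase, the sign of the index in each phase and the location of the transition
are found explicitly. For $N^{1/3}\le n\ll N$, the transition is at
$J^2=4N(n-5+o(1))$. In general its location depends on the arithmetic of $J/2N$.
\par}

\head{1. Prologue}

The bound state of D1-branes, D5-branes and momentum is the standard example
of a black hole whose entropy can be counted. The calculation of Strominger and
Vafa \cite{sv}, and its extension to spinning black holes \cite{bmpv}, are
reviewed by Myers \cite{myers}. That calculation uses Cardy's formula, which
requires $N_P\gg N_1N_5$. It has since been refined in many directions:
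\begin{enumerate}
\setlength{\itemsep}{-1mm}
\item Exact generating functions for the index \cite{dmvv,mms}
\item Rademacher expansions and their gravitational saddles \cite{farey}
\item Saddle point evaluations outside the Cardy regime \cite{cm,dgms,senlog}
\item The supergravity index below the black hole threshold \cite{deboer,bkkp}
\item Wall crossing for the related four-dimensional dyons \cite{walls}
\item Exact formulae and positivity for single-centred dyons \cite{exact,ross}
\item Numerical studies near the maximal spin \cite{moult,hl,akp}
\end{enumerate}

This paper answers a question raised by the last item. Bena et al.\ \cite{moult}
plotted the K3 index against the spin and saw ``shoulders'' where it leaves the
black hole curve. These shrink and move outwards as the charges grow. For the
quintic and similar threefolds, Halder and Lin \cite{hl} and Alexandrov, Klemm
and Pioline \cite{akp} found numerically a kink which they attribute to black
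rings, and the latter noted that it is correlated with a change in the pattern
of signs. I will prove that such a transition occurs for K3 and locate it.

The closest analytic results are those of Castro and Murthy \cite{cm} and of
Dabholkar, Gomes, Murthy and Sen \cite{dgms}, who evaluate the black hole
saddle in particular limits of the charges. The closest rigorous result is
Rossell\'o's theorem \cite{ross} fixing the sign of the single-centred index in
four dimensions. The Rademacher series of item 2 is exact, but near the
maximal spin its terms cancel heavily, and it does not display the size or sign
of the sum. To my knowledge, the uniform asymptotics of the five-dimensional
index, the entropy of the second phase and the transition curve are new.

I borrow two ideas. The first is to deform the contour across walls to the
attractor chamber \cite{walls,exact}. The second is to extract the black hole
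from the dominant pole of the Igusa form \cite{pole}. The work here lies in
making both steps uniform in the charges, and in bounding the leading wall term
from below.

\head{2. Summary}

Consider Type IIb string theory on $X\times S^1$, with $X=T^4$ or K3. The
supersymmetric black hole with $n=N_P$ units of momentum and spin $J/2$ has
Bekenstein-Hawking entropy \cite{sv,bmpv}
\beq
S=\pi\sqrt D\ ,\qquad D=4Nn-J^2\ ,
\label{bh}
\eeq
with $N\simeq N_1N_5$. At $J=0$ this is the formula $2\pi\sqrt{N_1N_5N_P}$ of
\cite{myers}. For $T^4$ and coprime charges, the index is a known function of
$D$ alone \cite{mms}, so there is no transition to find. For K3, the case of
\cite{sv}, the index $I(N,n,J)$ is the coefficient of $q^ny^J$ in the elliptic
genus of ${\rm Sym}^N(K3)$, normalized so that $N=1$ gives
$2y+20+2y^{-1}+O(q)$. By spectral flow and $J\to-J$ we may take $0\le J\le N$.
I assume that $D\ge0$, so that the classical bound on the spin is obeyed, and
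that $n\le KN$ for an arbitrary fixed $K\ge1$. The last condition leaves out
only the Cardy regime.

Two entropies enter the result. For the first, put $M=N-1$ and
$L=\max(J-1,0)$, and introduce a quadratic form and its discriminant,
\beq
T_0(h,k)=Mh^2-Lhk+(n-1)k^2\ ,\qquad \Delta=4M(n-1)-L^2\ .
\label{form}
\eeq
If $\Delta>0$, let $m$ be the least value of $T_0$ on nonzero integer vectors,
and set
\beq
\Sb=\pi\sqrt{\Delta\left(1+{4\over m}\right)}\ .
\label{sbh}
\eeq
If $\Delta\le0$, set $\Sb=0$. For the second, put $a=N-J+n$ and $b=n$, and set
\beq
\Sr=4\pi\inf_{0<\lambda<1}
\sqrt{(1-\lambda+\lambda^2)\left({a\over1-\lambda}+{b\over\lambda}\right)}\ .
\label{sring}
\eeq
Since $D\ge0$ implies $\sqrt a+\sqrt b\ge\sqrt N$, the Cauchy-Schwarz
inequality gives
\beq
2\pi\sqrt{3N}\ \le\ \Sr\ \le\ 4\pi(\sqrt a+\sqrt b)\ .
\label{srbound}
\eeq

\stat{Theorem}{There is a constant $C_K$ such that the following hold for all
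sufficiently large $N$, uniformly for $0\le J\le N$, $n\le KN$ and $D\ge0$.

(a) Suppose that $\Sb\ge4\pi\sqrt N+C_K\log N$, or that $n\ge N^{1/3}$ and
$\Sb\ge\Sr+C_K\log N$. Then $(-1)^JI>0$ and
\beq
\log|I|=\Sb+6\log{m(m+4)\over\Delta}+O(1)\ .
\label{resa}
\eeq

(b) Suppose that $n\ge N^{1/3}$ and $\Sb\le\Sr-C_K\log N$. Then $I>0$ and
\beq
\log I=\Sr+O(\log N)\ .
\label{resb}
\eeq}

Let me draw out the consequences. We have $\Delta=D+O(N)$ and
\beq
T_0(h,k)=M\Big(h-{kL\over2M}\Big)^2+{\Delta\over4M}\,k^2\ ,
\label{square}
\eeq
so that $m\ge\min(M,\Delta/4M)$. Part (a) then shows that
$\log|I|\sim\pi\sqrt D$ whenever $D/N\to\infty$, however slowly. The Cardy
condition $D\gg N^2$ is thus replaced by $D\gg N$. This cannot be weakened to
$D>0$, as we see next.

Write $x=J/2N$ and $\delta=D/4N=n-J^2/4N$. Let $\delta$ stay bounded, with
$n\ge N^{1/3}$. Then $\Delta/4N=\delta'+o(1)$, where $\delta'=\delta-1+x-x^2$.
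Also $\Sr\sim4\pi f(x)\sqrt N$, where
\[
f(x)^2=\inf_{0<\lambda<1}\,(1-\lambda+\lambda^2)
\left({(1-x)^2\over1-\lambda}+{x^2\over\lambda}\right).
\]
Suppose that $\delta'$ has a positive limit. By (\ref{square}), $m$ can stay
bounded only if $x$ is within $O(N^{-1/2})$ of a fraction of bounded
denominator. That fraction is not $0$, because $T_0(0,1)=n-1$ is large. So if
$x$ tends to zero or to an irrational number, then $m\to\infty$ and
$\Sb\sim2\pi\sqrt{N\delta'}$. The black hole then dominates above, and the
second phase below, the curve
\beq
\delta_c(x)=1-x+x^2+4f(x)^2\ .
\label{curve}
\eeq
Its end points are $\delta_c(0)=5$ and $\delta_c(1/2)=15/4$. In particular, for
$N^{1/3}\le n\ll N$ the critical spin is
\beq
J_c^2=4N\big(n-5+o(1)\big)\ .
\label{jc}
\eeq
This range includes the case in which $N_1$, $N_5$ and $N_P$ are comparable. For
odd $J$, the index changes sign across the transition.

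At rational points the curve has spikes. Let $x=h/k+\omega/\sqrt N$, with
$\omega$ bounded and $h/k\in(0,1/2]$ a fixed fraction in lowest terms. Then
(\ref{square}) gives $m=k^2(\omega^2+\delta')+o(1)$. When $\omega\to0$, we find
$\Sb\sim2\pi\sqrt{N(\delta'+4/k^2)}$, and the transition moves to
\beq
\delta=\delta_c(h/k)-{4\over k^2}\ .
\label{spike}
\eeq
At $J=N$, for example, it occurs at $n-N/4=11/4$ rather than $15/4$.

Several known results appear as special cases of (\ref{resa}). For $J=0$ and
$n\le N$, we have $\Sb=2\pi\sqrt{(N-1)(n+3)}$, the Wald entropy of \cite{cm}.
Whenever $m=n-1$, we have $\Sb=2\pi\sqrt{(n+3)(M-L^2/4(n-1))}$, the form found
at fixed $n$ in \cite{dgms}. If also $n\sim Q$, $N\sim Q^2$ and $D\sim Q^3$, the
second term of (\ref{resa}) is the correction $-6\log Q$ of \cite{senlog}.

I call the second phase the ring because, for $n\ll N$, its entropy reduces to
$4\pi\sqrt{N-J}$, that of the small black ring \cite{is}. It comes from a pole
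which in four dimensions describes two-centred states. This interpretation is
not part of the theorem, and I have not derived (\ref{sring}) from a horizon.
The theorem concerns the index rather than the absolute degeneracy. It leaves
open the band $|\Sb-\Sr|<C_K\log N$, and the charges with $n<N^{1/3}$ and
$\Sb<4\pi\sqrt N+C_K\log N$.

Section 3 splits the index into an attractor term and wall terms. Section 4
evaluates the attractor term and section 5 the first wall term. Section 6
compares them. Throughout, $C$ and $c$ are positive constants which may depend
on $K$ and may change from line to line. The notation $A\asymp B$ means
$cB\le A\le CB$, and $e(z)=e^{2\pi iz}$.

\head{3. Walls}

Let $\Omega=\left(\begin{smallmatrix}\sigma&z\\z&\tau\end{smallmatrix}\right)$
have positive definite imaginary part $Y$, with entries $\sigma_2,z_2,\tau_2$.
Put $p=e(\sigma)$, $q=e(\tau)$ and $y=e(z)$, and write
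$\Omega[w,w']=w^T\Omega w'$ and $\Omega[w]=\Omega[w,w]$. Let
\[
P(q)=\prod_{k\ge1}(1-q^k)^{24}\ ,\qquad {1\over qP(q)}=\sum_{k\ge-1}d(k)q^k\ ,
\qquad E_2(q)=q\,\partial_q\log\big(qP(q)\big)\ .
\]
Then $0\le d(k)\le Ce^{4\pi\sqrt k}$ for $k\ge0$.

I need the following standard facts \cite{gn}. The Igusa form $\Phi$ is a
Siegel modular form of weight ten. In particular, it is invariant under
$\Omega\to U^T\Omega U$ for $U\in GL_2(\Z)$. Near $z=0$,
\beq
\Phi=(2\pi iz)^2\,pP(p)\,qP(q)\,\big(1+O(z^2)\big)\ .
\label{zero}
\eeq
It has the product expansion
\beq
\Phi=pqy\prod\big(1-p^{n_1}q^{n_2}y^l\big)^{\hat c(4n_1n_2-l^2)}\ ,
\label{prod}
\eeq
over $n_1,n_2\ge0$ and $l\in\Z$, with $l<0$ if $n_1=n_2=0$. The exponents are
the coefficients of the K3 elliptic genus. They obey $\hat c(k)=0$ for $k<-1$,
$\hat c(-1)=2$, $\hat c(0)=20$ and $|\hat c(k)|\le Ce^{\pi\sqrt k}$ for
$k\ge0$.

By \cite{dmvv}, $\sum I\,p^Nq^ny^J$ is the inverse of the product of the
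factors in (\ref{prod}) with $n_1>0$. In the variables $u=1/y$ and $v=qy$, the
factors with $n_1=0$ give
\beq
H(u,v)=\prod_{k\ge1}(1-u^kv^k)^{20}(1-u^kv^{k-1})^2(1-u^{k-1}v^k)^2
=\sum_{i,j\ge0}H_{ij}u^iv^j\ .
\label{H}
\eeq
This is holomorphic for $|uv|<1$. The function $vH=-\eta^{18}\theta_1^2$ is a
Jacobi cusp form of weight ten and index one, so the $H_{ij}$ grow
polynomially. We have
\beq
I(N,n,J)=[\,p^Mq^{n-1}y^L\,]\ {G\over\Phi}\ ,
\label{coef}
\eeq
where $G=H$ if $J\ge1$ and $G=H/u$ if $J=0$.

Associate with $Y$ the point $\zeta=(-z_2+i\sqrt{\det Y})/\tau_2$ of the upper
half plane, and set $x_1=1/y$, $x_2=py$, $x_3=qy$. The conditions $|x_i|<1$ say
that $\zeta$ lies in the ideal triangle $\cC_0$ with vertices $0,1,\infty$. Its
images under $GL_2(\Z)$ are the Farey triangles, which I call chambers. Their
edges are the walls. The stabilizer of $\cC_0$ realizes all permutations of the
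$x_i$.

\stat{Lemma 1}{Let $\zeta\in\overline{\cC_0}$, $\det Y\ge0.27$ and
$Y[w]\ge\epsilon_0>0$ for all nonzero $w\in\Z^2$. Then
$\Phi=E\,\prod_{i=1}^3x_i(1-x_i)^2$, where $|\log E|$ is bounded in terms of
$\epsilon_0$ alone.}

\noindent{\it Proof.} The monomials in (\ref{prod}) are
$X=x_1^{a_1}x_2^{a_2}x_3^{a_3}$ with integers $a_i\ge0$. Their discriminant
$k=4a_2a_3-(a_1-a_2-a_3)^2\ge-1$ is symmetric in the $a_i$. Write
$|x_i|=e^{-2\pi y_i}$ and $|X|=e^{-2\pi h}$. Each sum $y_i+y_j$ with $i\ne j$ is
a value $Y[w]$, so two of the $y_i$, say $y_2$ and $y_3$, are at least
$\epsilon_0/2$. If $X\ne x_1$, then $k\ge-1$ gives $a_1\le3(a_2+a_3)$, and so
$h\ge\epsilon_0(a_1+a_2+a_3)/8$. For $k>0$, the inequality of arithmetic and
geometric means gives $h\ge\sqrt{k\det Y}$. As $\pi/\sqrt{0.27}<2\pi$, it
follows that $|\hat c(k)X|\le Ce^{-ch}$. Hence $\sum|\hat c(k)\log(1-X)|$, taken
over $X\ne x_1,x_2,x_3$, is uniformly bounded. \done

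Associate with the monomial $p^{n_1}q^{n_2}y^l$ the form
$T(h,k)=n_1h^2-lhk+n_2k^2$. Its value at a cusp $h/k$ in lowest terms is
$T(h,k)$. If $T$ is positive definite, its attractor point $\zeta_T$ is the root
of $T(\zeta,1)=0$ in the upper half plane. By Lemma 1, $G/\Phi$ has a Fourier
expansion in each chamber $\cC$, valid for $\det Y>0.27$. Call its coefficients
$g_\cC(T)$. Then (\ref{coef}) reads $I=g_{\cC_0}(T_0)$.

It will be useful to allow a shift. For $J\ge1$ and an integer $\rho\ge0$, we
may replace $G$ and $T_0$ by
\beq
G=q^\rho H\ ,\qquad T=T_0+\rho k^2\ ,
\label{shift}
\eeq
and we still have $I=g_{\cC_0}(T)$. In the rest of this section and in the
next, $\Delta$ and $m$ denote the discriminant and minimum of $T$, and I assume
that $M\le\Delta\le4KN^2$.

Consider first the coefficients of $1/\Phi$. By (\ref{zero}), its polar part
at the wall $z_2=0$ is $y(1-y)^{-2}/(pP(p)\,qP(q))$. The coefficient for
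$|y|>1$ therefore exceeds that for $|y|<1$ by $-l\,d(n_1)d(n_2)$. By
$GL_2(\Z)$ covariance, the coefficient before crossing any wall exceeds the
coefficient after it by \cite{walls}
\beq
(T_3-T_1-T_2)\,d(T_1)\,d(T_2)\ .
\label{jump}
\eeq
Here $T_1,T_2$ are the values of $T$ at the ends of the wall, and $T_3$ is its
value at the vertex left behind. For $G/\Phi$ with $G=\sum G_{ij}u^iv^j$, we
sum (\ref{jump}) with weights $G_{ij}$ over the forms
\beq
T(h,k)-k\big(ih+j(k-h)\big)\ .
\label{shifted}
\eeq

Choose a chamber $\cC$ in the strip $0\le{\rm Re}\,\zeta\le1$ whose closure
contains $\zeta_T$, taking $\cC_0$ if possible. For $J=0$ this gives
$\cC=\cC_0$. The chambers form a tree, and the path from $\cC_0$ to $\cC$ gives
\beq
I=g_\cC(T)+\sum\,(\hbox{wall terms})\ .
\label{split}
\eeq

At each wall on the path, $\zeta_T$ lies on the wall or beyond it. This means
that $T_3\ge T_1+T_2$. Since $(T_3-T_1-T_2)^2=4T_1T_2-\Delta$, we obtain
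\[
\big(\sqrt{T_1}+\sqrt{T_2}\big)^2\le T_3+\sqrt\Delta\ .
\]
The vertex left behind at one step is an end of the previous wall, so $T_3$
strictly decreases along the path. It equals $M$ at the first wall, and is at
most $\max(T(0,1),T(1,1))=T(1,1)$ afterwards. In particular, there are at most
$M$ walls.

All these walls end in $[0,1]$, where the shift (\ref{shifted}) can only lower
the value of the form. Only $i,j\le M+1$ contribute, and the first factor in
(\ref{jump}) is polynomially bounded, by the identity above applied to the
shifted form. Therefore
\beq
\sum_{\rm all\ walls}|\hbox{term}|\le N^Ce^{4\pi\sqrt{M+\sqrt\Delta}}\ ,\qquad
\sum_{\rm later\ walls}|\hbox{term}|\le N^Ce^{4\pi\sqrt{T(1,1)+\sqrt\Delta}}\ ,
\label{wallbound}
\eeq
where the second sum omits the first wall.

The first wall joins $0$ to $1$, and is crossed when $L>2(n-1+\rho)$. Its term
$R$ does not depend on $\rho$. For $\rho=0$, the form (\ref{shifted}) takes the
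values $M$, $a-1-i$ and $b-1-j$ at $\infty$, $1$ and $0$. With
$\vartheta=u\partial_u+v\partial_v$, this gives
\beq
R=[u^av^b]\ \big(J-2n+1+\vartheta\log H\big)\,W\ ,\qquad
W={H(u,v)\over P(u)P(v)}\ .
\label{R}
\eeq
As a check on the sign, at $n=0$ and $J=N$ this expression is $N+1$, the known
value of $I(N,0,N)$. The function $W$ is, up to a factor of $N$, the large $N$
elliptic genus of \cite{deboer}. Its growth at $u=v$ was found in \cite{bkkp}.

\head{4. The black hole}

Define
\[
t=\sqrt{m(m+4)/\Delta}\ ,\qquad S=\pi\sqrt{\Delta(1+4/m)}={\pi(m+4)\over t}\ .
\]

\stat{Proposition 2}{For large $N$, $|g_\cC(T)|\le Ct^{12}e^S$. If $\rho=0$,
then $(-1)^Jg_\cC(T)\asymp t^{12}e^S$.}

\noindent The proof has four steps.

\step{The contour} Change variables by an element of $GL_2(\Z)$ which takes
$\cC$ to $\cC_0$ and orders the values of $T$ at the three vertices. Then $T$
corresponds to $p^mq^ry^\ell$ with $0\le\ell\le m\le r$. From here on $\Omega$
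denotes the new variables, while $u$ and $v$ remain the original arguments of
$G$. Since $\Delta\ge3m^2$, we have
$t^2\le\min\big((1+4/m)/3,\,5m^2/\Delta\big)$. Thus $t\le0.6$ for large $N$,
and $m/t\asymp S\to\infty$.

Integrate over ${\rm Re}\,\sigma\in[0,1]$, $|\tau_1|\le1/2$ and
$\mu\in[0,1]$, where
\beq
\tau=\tau_1+it\ ,\qquad z=\mu-\xi\tau\ ,\qquad \sigma_2=s+\xi^2t\ ,\qquad
\xi={2\ell+1\over4m}\ ,
\label{contour}
\eeq
and $s$ is initially large. On this contour
\beq
|p^{-m}q^{-r}y^{-\ell}|=\exp\Big(2\pi ms+{S\over2}+{\pi t\over8m}\Big)\ .
\label{mono}
\eeq

The function $G$ is uniformly bounded for all $s\ge0.3$. Indeed,
$\zeta=\xi+i\sqrt{s/t}$ then lies in $\cC_0$. In the original variables it lies
in $\cC$, so $|u|,|v|\le1$. Moreover $|uv|=e^{-2\pi Y[w]}$ for a primitive
vector $w$, and $Y[w]=sw_1^2+t(w_2-\xi w_1)^2$. This is at least $0.3$ unless
$w_1=0$. In that case the change of variables fixes the cusp $\infty$, so
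$m=M$ and $Y[w]=t\ge1/(4\sqrt K)$. Thus $(u,v)$ stays in a fixed compact subset
of $|uv|<1$. For $J=0$, the change of variables at most exchanges $\sigma$ and
$\tau$, and $|u|^{-1}=e^{2\pi\xi t}$ is bounded too.

Being bounded, $G$ extends holomorphically to $p=0$. Cauchy's estimate then
gives
\beq
p\,\partial_pG=O(e^{-2\pi s})\qquad(s\ge1/3)\ .
\label{dG}
\eeq

\step{Lowering $s$} Fix $\tau$ and $z$. Apply an element of the Jacobi group,
$\Omega\to\Omega'$, which maximizes $\tau_2'$ and puts $\nu=-z_2'/\tau_2'$ in
$[0,1]$. It preserves $s=\sigma_2-z_2^2/\tau_2$, and $\sigma'-\sigma$ is
independent of $\sigma$. We have $\Phi(\Omega')=\chi^{10}\Phi(\Omega)$, where
$\chi=k\tau+l$ with coprime $k$ and $l$, and
\[
|\chi|^2=t/\tau_2'\le1\ ,\qquad \sqrt3/2\le\tau_2'\le1/t\ .
\]

Let $s_1=\max(1/3,\,1/10t)$. For $s\ge s_1$ we have $\det Y'=s\tau_2'>0.27$,
$Y'[w]\ge1/3$ and ${\rm Im}\,\zeta'\ge1/\sqrt{10}>1/4$. So $\zeta'$ lies in the
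closure of $\cC_0$ or of the triangle with vertices $0,\frac12,1$. In the
second triangle, Lemma 1 applies with the variables $1/x_2'$, $x_1'x_2'^2$ and
$x_3'x_2'^2$. The last two have modulus at most
$e^{-2\pi(2s-\tau_2'/8)}\le e^{-\pi/2}$. Since
$|x_1'x_2'x_3'|=e^{-2\pi(s+(1-\nu+\nu^2)\tau_2')}$, in either case
\beq
|\Phi(\Omega')|^{-1}\le C\,e^{2\pi(s+\tau_2')}\prod_{i=1}^3|1-x_i'|^{-2}\ .
\label{phibound}
\eeq

The quantities $u'=x_1'$ and $v'=x_3'$ do not depend on $\sigma$. The distance
from $z$ to $\Z+\tau\Z$ is at least $t/4m$. As $|\chi|\le1$, the same holds for
$z'$ and $\Z+\tau'\Z$. Hence $|1-u'|$ and $|1-v'|$ are at least
$c\Delta^{-1/2}$. The only pole in $\sigma$ that can have $s\ge s_1$ is
$x_2'=1$, at height $s_*=\nu(1-\nu)\tau_2'$.

Lower the $\sigma$ contour to a height $s_0\in\{s_1,s_1+0.01\}$ with
$|s_0-s_*|\ge0.005$. By (\ref{mono}) and (\ref{phibound}), the lowered integral
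is at most
\[
\Delta^C\exp\Big[S-2\pi\Big({m\over4t}-(m+1)s_0\Big)\Big]\ .
\]
If $t\le0.3$, then $(m+1)s_0\le0.206\,m/t$. If $t>0.3$, then $m$ is large and
$s_0<0.35<0.41<1/4t$. In both cases the lowered integral is $O(e^{(1-c)S})$.

\step{The residue} If $s_*>s_0$, we pick up the pole. Put $x_2'=e(\epsilon)$.
Permuting the $x_i$ in (\ref{zero}) gives
\[
{1\over\Phi(\Omega')}=
{1-2\pi i\epsilon\,\big(E_2(u')+E_2(v')\big)\over
(2\pi i\epsilon)^2\,q'P(u')P(v')}+O(1)\ .
\]
The contribution to the $\sigma$ integral is $-2\pi i$ times the residue,
namely
\beq
\chi^{10}A\,{p^{-m}q^{-r}y^{-\ell}\over q'}\ ,\qquad
A={\big(m+E_2(u')+E_2(v')\big)G-p\,\partial_pG\over P(u')P(v')}\ ,
\label{res}
\eeq
evaluated at the pole. Here $|u'|,|v'|\le e^{-2\pi s_*}\le e^{-2\pi/3}$, so
$|A|\le Cm$. As $s_*\le\tau_2'/4$, the modulus of (\ref{res}) is at most
$Cm\exp[(1+t\tau_2')S/2]$. This is $O(e^{(1-c)S})$ unless $t\tau_2'>0.9$.

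The condition $t\tau_2'>0.9$ means $|\chi|^2<t^2/0.9$. It forces
$\chi=\pm\tau$ and $\tau=t(i+\theta)$ with $|\theta|<1/3$. We may then take
$(\sigma',z',\tau')=(\sigma-z^2/\tau,\,z/\tau,\,-1/\tau)$, for which
$\nu=\mu$. The pole is at $\sigma=z(z-1)/\tau$. Put $\tilde\mu=\mu-1/2$ and
complete the square. Then (\ref{res}) becomes exactly
\beq
(-1)^\ell\,\tau^{10}A\,
\exp\left[S-{S\theta^2/2+2\pi m\tilde\mu^2/t\over1-i\theta}
+\pi i\tilde\mu-{\pi i\tau\over8m}\right].
\label{gauss}
\eeq

\step{The Gaussian integral} We have ${\rm Re}\,(1-i\theta)^{-1}\ge0.9$ and
$m/t\asymp S$. So the part outside the window
$|\theta|,|\tilde\mu|\le\varepsilon=S^{-2/5}$ is smaller than $e^S$ by more
than any power of $S$. In the window $s_*\sim1/4t$ exceeds $s_0$, so the
residue is present. It remains to control $A$ there.

At the centre of the window, $\tau=it$, $z=1/2-i\xi t$ and
$\sigma=i(\xi^2t+1/4t)$. The imaginary part $Y_*$ at this point satisfies
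$\det Y_*=1/4$ and $Y_*[w]\asymp w_1^2/t+tw_2^2$. Across the window, $\sigma$,
$z$ and $\tau$ vary by $O(\varepsilon/t)$, $O(\varepsilon)$ and
$O(\varepsilon t)$ respectively. For any basis $w,w'$ of $\Z^2$, the variation
of $\Omega[w,w']$ is therefore at most
\[
C\varepsilon\sqrt{Y_*[w]\,Y_*[w']}=C\varepsilon\sqrt{Y_*[w,w']^2+1/4}\ .
\]
Each of $u$ and $v$ is $e(\Omega[w,w'])$ for such a basis, with
$h=Y_*[w,w']\ge0$. Each therefore varies by at most
$e^{-2\pi h}(e^{C\varepsilon(h+1)}-1)=O(\varepsilon)$, uniformly in $h$. Hence
$G=G_*+O(\varepsilon)$, where $G_*$ is the value at the centre.

In the same way, $u'$ and $v'$ vary by $O(\varepsilon)$. At the centre they are
complex conjugates, of modulus $e^{-\pi/t}$. Using (\ref{dG}) and
$m/t\to\infty$, we find $A=(m+2)\big(G_*/|P(u'_*)|^2+o(1)\big)$. Integrating
(\ref{gauss}) with the measure $t\,d\theta\,d\tilde\mu$ now gives
\beq
g_\cC(T)=(-1)^{\ell+1}\,{m+2\over\sqrt{m(m+4)}}\ t^{12}e^S
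\left({G_*\over|P(u'_*)|^2}+o(1)\right).
\label{attr}
\eeq
This proves the upper bound.

Now let $\rho=0$. At the centre,
${\rm Re}\,\Omega[w,w']=(w_1w_2'+w_2w_1')/2$ is half an odd integer, so $u$ and
$v$ are negative. By (\ref{H}), $H\ge\prod_k(1-u^kv^k)^{20}\ge c$ there. Also
$\ell\equiv L$ modulo 2, since the discriminant is invariant. For $J\ge1$, the
sign of (\ref{attr}) is thus $(-1)^{L+1}=(-1)^J$. For $J=0$, we have $\ell=0$
and $G_*=H/u\le-c$, so (\ref{attr}) is positive. \done

\head{5. The ring}

\stat{Proposition 3}{Let $n\ge N^{1/3}$ and $0\le D=O(N)$. For large $N$ we
have $R>0$, $\log R=\Sr+O(\log N)$ and $\Sr\ge4\pi\sqrt a+cN^{1/18}$.}

The difficulty is that $\log W$ has Taylor coefficients of both signs. When
$n\ll N$, the numerator of $W$ also nearly cancels $P(v)$. The following lemma
shows that positive $u$ and $v$ still dominate.

\stat{Lemma 4}{Let $u=e^{-\alpha+i\theta_1}$ and $v=e^{-\beta+i\theta_2}$, with
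$0<\alpha\le\beta\le1$. Put
\[
g(\alpha,\theta)={\sin^2(\theta/2)\over\sinh^2(\alpha/2)+\sin^2(\theta/2)}\ ,
\qquad g_1=g(\alpha,\theta_1)\ ,\quad g_2=g(\beta,\theta_2)\ .
\]
Then $|W(u,v)|\le C\,W(|u|,|v|)\exp(-c\,g_1/\alpha-c\,g_2\,\alpha/\beta^2)$.}

\noindent{\it Proof.} With $\kappa(u)=(1+u)/(1-u)$, we have
$\log W=\sum_{j\ge1}F(u^j,v^j)/j$, where
\[
F(u,v)=12\big[\kappa(u)+\kappa(v)-\kappa(uv)\big]
+{4\over\kappa(u)+\kappa(v)}-14\ .
\]
I first bound $F$ assuming only that $\alpha\le\min(\beta,1)$. Let
$A_1,A_2,A_3$ be the values of $\kappa$ at $|u|,|v|,|uv|$, and let
$g_3=g(\alpha+\beta,\theta_1+\theta_2)$. The real parts of $\kappa$ at
$u,v,uv$ are $A_i(1-g_i)$, and each is at least $1/A_i$. For $i=1,2$,
\[
B_i\equiv A_i-A_3={A_i^2-1\over A_1+A_2}\ .
\]
Since $|\sin|$ is subadditive and $\sinh$ is superadditive,
$g_3\le\max(g_1,g_2)\le g_1+g_2$. So the real part of the square bracket in $F$
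lies below its value at $(|u|,|v|)$ by at least $B_1g_1+B_2g_2$.

The next term in $F$ is positive at $(|u|,|v|)$. At $(u,v)$ its real part is at
most $4/({\rm Re}\,\kappa(u)+{\rm Re}\,\kappa(v))$. If $g_1\le1/2$, this is at
most $8/A_1\le4\alpha$. If $g_1>1/2$, it is at most
\[
{4A_1A_2\over A_1+A_2}\le{8A_1^2\,g_1\over A_1+A_2}\le11B_1g_1\ ,
\]
because $A_1\ge\coth(1/2)>2$. Altogether,
\beq
{\rm Re}\,F(u,v)-F(|u|,|v|)\le4\alpha-B_1g_1-12B_2g_2\ .
\label{Fbound}
\eeq
Apply this to $(u^j,v^j)$ for $j\le1/\alpha$, keeping the negative terms only
for $j=1$. The terms $4j\alpha$ contribute at most $4$ to $\log|W|$. For
$j>1/\alpha$ we have $|F(u^j,v^j)|\le Ce^{-j\alpha}$, which contributes $O(1)$.
Finally, $B_1\ge c/\alpha$ and $B_2\ge c\,\alpha/\beta^2$ when $\beta\le1$.
\done

\noindent{\it Proof of Proposition 3.} Let $\alpha,\beta>0$ minimize
\[
\Psi=a\alpha+b\beta
+4\pi^2\left({1\over\alpha}+{1\over\beta}-{1\over\alpha+\beta}\right).
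\]
Setting $\lambda=\alpha/(\alpha+\beta)$ and minimizing first over
$\alpha+\beta$ shows that the minimum is $\Sr$. At the minimum,
\beq
{a\over4\pi^2}={1\over\alpha^2}-{1\over(\alpha+\beta)^2}\ ,\qquad
{b\over4\pi^2}={1\over\beta^2}-{1\over(\alpha+\beta)^2}\ .
\label{saddle}
\eeq
As $a\ge b$, we have $\alpha\le\beta$. It follows that
$\alpha^{-2}\asymp a\asymp N$ and $b\asymp\alpha/\beta^3$. So $\beta$ tends to
zero at least as fast as a power of $N$, and
\[
{1\over\alpha}\ \ge\ \Lambda\equiv{\alpha\over\beta^2}
\ \asymp\ n^{2/3}N^{-1/6}\ \ge\ N^{1/18}\ .
\]
We have $a\alpha+4\pi^2/\alpha\ge4\pi\sqrt a$ and
$1/\beta-1/(\alpha+\beta)\ge\Lambda/2$. These give the last assertion of the
proposition.

Write (\ref{R}) as a Cauchy integral over $u=e^{-\alpha(1+i\phi_1)}$ and
$v=e^{-\beta(1+i\phi_2)}$, with $|\alpha\phi_1|,|\beta\phi_2|\le\pi$. Then
$g_i\asymp\min(\phi_i^2,1)$. From the product (\ref{H}),
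$|\vartheta\log H|\le N^C$ on the whole torus. Consider the window
\[
|\phi_1|\le\Lambda^{1/10}\alpha^{1/2}\ ,\qquad|\phi_2|\le\Lambda^{-2/5}\ .
\]
By Lemma 4, the part outside it is at most
$N^Ce^{-c\Lambda^{1/5}}\,W(|u|,|v|)\,e^{a\alpha+b\beta}$.

For the window itself, the modular transformations of $\eta^{24}$ and of
$\eta^{18}\theta_1^2$ give
\begin{align*}
{1\over P(e^{-\alpha})}&=\Big({\alpha\over2\pi}\Big)^{12}
e^{4\pi^2/\alpha}\,\big(1+o(1)\big)\ ,\\
H(e^{-\alpha},e^{-\beta})&=4\sin^2\!\Big({\pi\alpha\over\alpha+\beta}\Big)
\Big({2\pi\over\alpha+\beta}\Big)^{10}
e^{-4\pi^2/(\alpha+\beta)}\,\big(1+o(1)\big)\ .
\end{align*}
These hold uniformly when $\alpha$ and $\beta$ are multiplied by complex
numbers in a small fixed neighbourhood of $1$. In the window, therefore,
$Wu^{-a}v^{-b}$ equals $(1+o(1))\,e^\Psi$ times a positive constant lying
between $N^{-C}$ and $N^C$.

Now expand $\Psi$ in the $\phi_i$. The linear terms vanish by (\ref{saddle}).
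The combination $1/\beta-1/(\alpha+\beta)$ is $\Lambda$ times a function of the
$\phi_i$ which is analytic and uniformly bounded near zero. So the cubic
remainder is $O(|\phi_1|^3/\alpha+\Lambda|\phi|^3)=O(\Lambda^{-1/5})$, and
$\Psi=\Sr-Q+o(1)$ with
\[
Q=4\pi^2\left[{\phi_1^2\over\alpha}+{\phi_2^2\over\beta}
-{(\alpha\phi_1+\beta\phi_2)^2\over(\alpha+\beta)^3}\right]
\ \ge\ 2\pi^2\left({\phi_1^2\over\alpha}+\Lambda\phi_2^2\right).
\]
The inequality uses
$(\alpha\phi_1+\beta\phi_2)^2\le(\alpha+\beta)^2(\phi_1^2+\phi_2^2)$.

It remains to check that the first factor in (\ref{R}) is positive. By
Cauchy's estimate we may differentiate the formula for $H$, which gives
\[
\vartheta\log H=-{8\pi^2\over(\alpha+\beta)^2}\,\big(1+o(1)\big)+O(1/\alpha)
\]
in the window. Here $1/\alpha=o(\sqrt{ab})$. From (\ref{saddle}),
\[
ab={16\pi^4\over(\alpha+\beta)^4}\left(1+{2\over\lambda(1-\lambda)}\right)
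\ge{144\pi^4\over(\alpha+\beta)^4}\ ,
\]
so $8\pi^2/(\alpha+\beta)^2\le\frac23\sqrt{ab}$. On the other hand,
$(J-2n)^2=4ab-D$, and $J>2n$ because $n=J^2/4N+O(1)\le J/4+O(1)$. Thus
\beq
J-2n=\big(2+o(1)\big)\sqrt{ab}\ .
\label{J2n}
\eeq
The first factor in (\ref{R}) is therefore $1+o(1)$ times a positive constant
of order $\sqrt{ab}$. The Gaussian integral over the window is positive and
equals $e^{\Sr+O(\log N)}$, and the rest of the torus is negligible beside it.
\done

\head{6. The transition}

We can now prove the theorem. First suppose that $n\ge N^{1/3}$, $D=O(N)$ and
$\rho=O(1)$. By (\ref{J2n}), the first wall is crossed. Since $T(1,1)=a+O(1)$,
the later walls contribute at most $N^Ce^{4\pi\sqrt a}$, by (\ref{wallbound}).
Proposition 3 then gives
\beq
I=g_\cC(T)+\big(1+o(1)\big)R\ .
\label{two}
\eeq

\step{Part (a)} Either hypothesis gives $\Sb\ge2\pi\sqrt{3N}$, using
(\ref{srbound}). As $m\ge1$, this implies $\Delta\ge12N/5$, and we may take
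$\rho=0$. By Proposition 2, $g_\cC(T_0)$ has the sign and size claimed for $I$,
and $|g_\cC(T_0)|\ge N^{-C}e^{\Sb}$. It suffices to show that the walls are
negligible.

By (\ref{wallbound}), they contribute at most
$N^C\exp(4\pi\sqrt M+2\Sb/\sqrt M)$. This is negligible if
$\Sb\ge4\pi\sqrt N+C_K\log N$ with $C_K$ large. If that inequality fails, then
$\Delta\le25N$ for large $N$, so $D=O(N)$, and the second hypothesis holds. Now
(\ref{two}) applies, and $R\le N^Ce^{\Sr}$ is again negligible.

\step{Part (b)} By (\ref{srbound}), $\Sb\le\Sr=O(\sqrt N)$, and so $D=O(N)$.
Let $\rho\ge0$ be the least integer for which $T$ has discriminant at least
$M$. Each unit of $\rho$ adds $4M$ to the discriminant, so $\rho=O(1)$ and
(\ref{two}) applies. If $\rho=0$, then $|g_\cC(T)|\le Ce^{\Sb}=o(R)$ for $C_K$
large.

If $\rho>0$, the discriminant $\Delta$ of $T$ is less than $5M$. Let $T$ attain
its minimum $m$ at $(h,k)$. If $|k|\ge2$, then $m\ge\Delta/M$, as in
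(\ref{square}). If $|k|\le1$, then $m\ge\min(M,n-1)\ge5$. In both cases
$\Delta(1+4/m)\le9M$, and so $|g_\cC(T)|\le Ce^{3\pi\sqrt N}$. This is $o(R)$ by
(\ref{srbound}), because $3<2\sqrt3$.

Thus $I=(1+o(1))R$ in either case, and Proposition 3 completes the proof.
\done

\begin{thebibliography}{99}
\setlength{\itemsep}{1pt}

\bibitem{sv} A. Strominger and C. Vafa, hep-th/9601029.

\bibitem{bmpv} J.C. Breckenridge, R.C. Myers, A.W. Peet and C. Vafa,
hep-th/9602065.

\bibitem{myers} R.C. Myers, ``Black holes and string theory,'' gr-qc/0107034.

\bibitem{dmvv} R. Dijkgraaf, G. Moore, E. Verlinde and H. Verlinde,
Commun.\ Math.\ Phys.\ {\bf 185} (1997) 197, hep-th/9608096.

\bibitem{mms} J. Maldacena, G. Moore and A. Strominger, hep-th/9903163.

\bibitem{farey} R. Dijkgraaf, J. Maldacena, G. Moore and E. Verlinde,
hep-th/0005003; D. Cassani, A. Ruip\'erez and E. Turetta, arXiv:2608.25438.

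\bibitem{cm} A. Castro and S. Murthy, ``Corrections to the statistical entropy
of five dimensional black holes,'' arXiv:0807.0237.

\bibitem{dgms} A. Dabholkar, J. Gomes, S. Murthy and A. Sen, ``Supersymmetric
index from black hole entropy,'' arXiv:1009.3226.

\bibitem{senlog} A. Sen, arXiv:1109.3706.

\bibitem{deboer} J. de Boer, hep-th/9812240.

\bibitem{bkkp} N. Benjamin, S. Kachru, C.A. Keller and N.M. Paquette,
arXiv:1512.00010.

\bibitem{walls} A. Sen, hep-th/0702141; A. Dabholkar, D. Gaiotto and
S. Nampuri, hep-th/0702150; M.C.N. Cheng and E. Verlinde, arXiv:0706.2363.

\bibitem{exact} A. Dabholkar, S. Murthy and D. Zagier, arXiv:1208.4074;
F. Ferrari and V. Reys, arXiv:1702.02755; A. Chowdhury, A. Kidambi, S. Murthy,
V. Reys and T. Wrase, arXiv:1912.06562; G.L. Cardoso, S. Nampuri and
M. Rossell\'o, arXiv:2007.10302 and arXiv:2112.10023.

\bibitem{ross} M. Rossell\'o, ``The immortal dyon index is positive,''
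arXiv:2403.19630.

\bibitem{moult} I. Bena, B.D. Chowdhury, J. de Boer, S. El-Showk and
M. Shigemori, ``Moulting black holes,'' arXiv:1108.0411, section 2.3.3.

\bibitem{hl} I. Halder and Y.-H. Lin, ``Black hole/black ring transition,''
arXiv:2307.13735.

\bibitem{akp} S. Alexandrov, A. Klemm and B. Pioline, ``Large order
enumerative geometry, black holes and black rings,'' arXiv:2605.19552; see also
M. Hecht, arXiv:2610.38473.

\bibitem{pole} R. Dijkgraaf, E. Verlinde and H. Verlinde, hep-th/9607026;
G.L. Cardoso, B. de Wit, J. K\"appeli and T. Mohaupt, hep-th/0412287;
J.R. David and A. Sen, hep-th/0605210.

\bibitem{is} N. Iizuka and M. Shigemori, hep-th/0506215.

\bibitem{gn} V.A. Gritsenko and V.V. Nikulin, alg-geom/9504006; M. Eichler and
D. Zagier, {\it The Theory of Jacobi Forms} (Birkh\"auser, 1985).

\end{thebibliography}

\end{document}
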